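# Feynman–Kac functions are twice approximately differentiable: Léonard's theorem without finite entropy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under finite entropy, uniqueness and ellipticity assumptions, Léonard showed that a Feynman–Kac function $g$ solves its equation in the sense of an extended generator. He also showed that the transformed diffusion has drift $b+a\widetilde\nabla\log g$, for an abstract "extended gradient" $\widetilde\nabla$. We prove the extended equation without these assumptions, and we show that the derivatives actually exist. For measurable coefficients and potential, on the set where $a$ is invertible, $g$ agrees with a $C^{1,2}$ function outside a set of arbitrarily small measure. The drift there is $b+a\nabla\log g$, with $\nabla$ the approximate gradient. Under a local condition on $(b,a)$ alone, the classical Feynman–Kac and Hamilton–Jacobi–Bellman equations hold pointwise almost everywhere. An example shows that this last statement needs such a condition.

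## 1. Introduction

### 1.1 Setting

Let $X$ be the canonical process on $C([0,T];\mathbb R^n)$, and let $\bar X_t=(t,X_t)$. A *Markov diffusion with coefficients $(b,a)$* is a probability measure $R$ with the following properties.

- For each $t$, the past and the future are conditionally independent given $X_t$.
- The fields $b$ and $a=a^{\mathsf T}\ge0$ are Borel, and $\int_0^T(|b|+\operatorname{tr}a)(\bar X_t)\,dt<\infty$ a.s.
- $M=X-X_0-\int_0^\cdot b(\bar X_t)\,dt$ is a local martingale with bracket $\int_0^\cdot a(\bar X_t)\,dt$.

We assume neither a transition function nor the strong Markov property. Put
$$\mu_R=dt\,R(X_t\in dx),\quad \mathcal N=\{\det a>0\},\quad \mathsf L=\partial_t+b\cdot\nabla+\tfrac12a:D^2,\quad |\xi|_a^2=\xi\cdot a\xi .$$

Let $V:[0,T]\times\mathbb R^n\to[-\infty,\infty)$ and $f_0,g_T:\mathbb R^n\to[0,\infty)$ be Borel. Set $e_{s,t}=\exp\int_s^tV(\bar X_r)\,dr$ if the integral converges absolutely, and $e_{s,t}=0$ otherwise. Define
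$$P=f_0(X_0)\,e_{0,T}\,g_T(X_T)\,R,\qquad g(t,x)=\mathbb E_R[e_{t,T}\,g_T(X_T)\mid X_t=x],\qquad\psi=\log g .$$
Our only standing assumption is that **$P$ is a probability measure**. The $\sigma$-finite reference measures allowed in [L] reduce to this case: multiply $R$ by a positive function of $X_0$ and divide $f_0$ by the same function.

A càdlàg adapted process $U$ *represents* a Borel function $u$ under $Q$ if $U_t=u(\bar X_t)$ for $dt\otimes Q$-a.e. $(t,\omega)$. Following [L], we write $\mathcal L^{R,P}u=h$ if there are a process $U$ representing $u$ under $P$, and stopping times increasing $P$-a.s. to $\infty$, such that $U-U_0-\int_0^\cdot h(\bar X_t)\,dt$ stopped at each of them is an $R$-martingale.

### 1.2 Previously known results

**Léonard** [L, §5] assumes that $H(P|R)$ is finite, that $a$ is locally bounded and invertible, and that

> **(U)** $R$ is the only solution $R'\ll R$ of its martingale problem with initial law $R_0$.

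He proves
$$\mathcal L^{R,P}g+Vg=0,\qquad\mathcal L^{R,P}\psi+\tfrac12|\widetilde\nabla\psi|_a^2+V=0,\qquad b^P=b+a\widetilde\nabla\psi .$$
Here $b^P$ is the drift of $P$, and $\widetilde\nabla\psi$ is defined as the integrand in a martingale representation. It is identified with a derivative only when $\psi$ is assumed regular.

**Bourdais, Oudjane and Russo** [BOR] treat general càdlàg Markov reference measures, without uniqueness or ellipticity. They require $V$ to be bounded above and integrable along paths, and $g_T$ to be bounded and strictly positive. Their generalized gradient is defined through a bracket. It is identified with a true gradient when a $C^{0,1}$ solution is assumed to exist.

**Semimartingale functions** of Markov processes were studied in [CJPS], [CM] and [NX]. For bounded $b$ and bounded, continuous, uniformly elliptic $a$, Nam and Xu [NX], following Chitashvili and Mania, obtain generalized versions of $\nabla u$ and $\mathsf Lu$ by smooth approximation. They do not obtain $\partial_tu$ and $D^2u$ separately.

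**In PDE theory**, almost everywhere twice differentiability is known for viscosity solutions of uniformly elliptic and uniformly parabolic equations with suitably integrable data [Tr], [CKS]. Kim and Lee [KL] recently proved logarithmic Hessian estimates for a class of non-uniformly elliptic equations. In our setting there is no quantitative control of $a$, $b$ or $V$, and $g$ need not be continuous.

### 1.3 New results

Give $\mathbb R^{1+n}$ the distance $d((t,x),(s,y))=\max(|t-s|^{1/2},|x-y|)$, with balls $B_r(p)$. Let $\mu$ be a finite absolutely continuous measure. Call $u$ **Lusin $C^{1,2}$** for $\mu$ if for every $\varepsilon>0$ there is $\varphi\in C_c^{1,2}(\mathbb R^{1+n})$ with $\mu(u\ne\varphi)<\varepsilon$.

By the density theorem, such a function has at $\mu$-a.e. point an expansion
$$u(t+s,x+y)=u(t,x)+s\,\partial_tu+y\cdot\nabla u+\tfrac12y\cdot D^2u\,y+o(|s|+|y|^2)$$
along a set of density one. The coefficients are the *approximate derivatives* of $u$. They are determined by $u$ alone, obey the chain rule, and equal the derivatives of $\varphi$ a.e. on $\{u=\varphi\}$. All derivatives of $g$ and $\psi$ below are meant in this sense.

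**Theorem 1.** *Let $R$ be any Markov diffusion, and let $P$ be a probability measure as above. Then $0<g<\infty$ $\mu_P$-a.e., and the following hold.*

**(a)** $\mathcal L^{R,P}g+Vg=0$.

**(b)** *The measure $1_{\mathcal N}\mu_P$ is absolutely continuous, and $g$ and $\psi$ are Lusin $C^{1,2}$ for it.*

**(c)** *$P$ is a Markov diffusion with coefficients $(b^P,a)$, where*
$$b^P=b+a\nabla\psi\qquad\mu_P\text{-a.e. on }\mathcal N .$$
*Moreover, $\int_0^T(1_{\mathcal N}|\nabla\psi|_a^2)(\bar X_t)\,dt<\infty$ $P$-a.s.*

**(d)** *If (U) holds and $a$ is invertible, then $\widetilde\nabla\psi=\nabla\psi$ and $\mathcal L^{R,P}\psi+\frac12|\nabla\psi|_a^2+V=0$.*

**(e)** *Let $O\subset(0,T)\times\mathbb R^n$ be open, and assume*

> **(E)** *$a$ and $a^{-1}$ are locally bounded in $O$, and $\int_0^T(1_C|b|^2)(\bar X_t)\,dt<\infty$ $R$-a.s. for each compact $C\subset O$.*

*Then, $\mu_P$-a.e. in $O$,*
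$$\partial_tg+b\cdot\nabla g+\tfrac12a:D^2g+Vg=0,$$
$$\partial_t\psi+b\cdot\nabla\psi+\tfrac12a:D^2\psi+\tfrac12|\nabla\psi|_a^2+V=0 .$$

Parts (a), (c) and (d) contain Léonard's conclusions, with no entropy or local boundedness assumption. Part (a) is a localization of an argument in [BOR]. The main new statements are (b), the identification of the gradient, and (e). None of them restricts $V$ or $g_T$. We do not treat jumps.

Condition (E) holds, for example, wherever $a$ is continuous and invertible and $b$ is locally bounded. It also allows measurable uniformly elliptic $a$ together with any drift of finite energy.

Approximate derivatives cannot be replaced by ordinary or Sobolev derivatives. Take Brownian motion in $\mathbb R^3$ and $g_T=1$. Let $V=-\infty$ on a dense union of open balls that is avoided with positive probability, and $V=0$ elsewhere. Then $g=0$ on a dense open set. So $g$ is discontinuous wherever it is positive, and $\psi$ is nowhere locally integrable.

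Parts (b) and (c) come from the following converse to Itô's formula.

**Theorem 2.** *Let $Q$ be a Markov diffusion with coefficients $(b,a)$, and let $u\ge0$ be represented under $Q$ by a process $U\ge0$. Suppose there is a Borel function $\ell\ge0$, with $\int_0^T\ell(\bar X_t)\,dt<\infty$ a.s., such that $U-\int_0^\cdot\ell(\bar X_t)\,dt$ is the sum of a local martingale and an adapted nonincreasing process.*

*Then $1_{\mathcal N}\mu_Q$ is absolutely continuous, $u$ is Lusin $C^{1,2}$ for it, and*
$$d[U,X]_t=(a\nabla u)(\bar X_t)\,dt\qquad\text{on }\{\bar X_t\in\mathcal N\}.$$

Unlike (a)–(c), part (e) does not hold for all Markov diffusions.

**Proposition 3.** *There is an example in $\mathbb R^2$, with $a$ bounded and invertible, $V=0$ and $dP/dR$ bounded, in which $\mathsf Lg>0$ on a set of positive $\mu_P$-measure.*

We do not decide whether (U) could replace (E) in part (e).

The proof of Theorem 2 is a variant of the Alexandrov–Bakelman–Pucci contact set method. Given a set $G$, we build an occupation potential $w$ of $G$. For every small $\theta>0$, the function $\theta u-w$ touches a semiconvex function on a subset of $G$ of positive measure. Two of these uncountably many contact sets must overlap, and subtracting eliminates $w$.

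## 2. Tools

### 2.1 Conventions

We use the usual augmentation $(\mathcal F_t)$ of the canonical filtration. Outside a countable set $\mathcal D$ of times, $\mathcal F_t=\sigma(X_s:s\le t)$ up to null sets. Indeed, it suffices to discard $0$ and the fixed discontinuity times of the martingales associated with a countable dense subset of $L^1$.

Conditional expectations given $X_t=x$ are chosen jointly Borel in $(t,x)$. We often omit the argument $\bar X_t$ in time integrals. Lebesgue measure is written $|\cdot|$.

Write $dS\succeq dS'$ if $S-S'$ is a local martingale plus an adapted nondecreasing càdlàg process. This relation is preserved by integrating nonnegative, locally bounded, predictable processes. Itô's formula and localization give two further facts.

- **(S1)** If $\chi$ is convex and $C^2$, then $d\chi(S)\succeq\chi'(S_-)\,dS$.
- **(S2)** If $S$ is bounded and $dS\succeq h\,dt$ with $h\ge0$, then $\mathbb E\int_0^Th\,dt\le\mathbb E(S_T-S_0)$.

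### 2.2 Krylov's lemma

We use the following result of Krylov [K1], in the form recalled in [K2, §4].

> For every nonnegative $f\in C_c^\infty(\mathbb R^{1+n})$ there is a function $z$, with bounded Sobolev derivatives $\partial_tz,\nabla z,D^2z$, such that $|\nabla z|\le z\le C_n\|f\|_{L^{n+1}}$ and
> $$r\,\partial_tz+\alpha:D^2z-(r+\operatorname{tr}\alpha)z+(r\det\alpha)^{1/(n+1)}f\le0\quad\text{a.e.}$$
> for all $r\ge0$ and all symmetric matrices $\alpha\ge0$.

Suppose $C_n\|f\|_{L^{n+1}}\le\varepsilon$. Let $\phi$ and $\tilde f$ be the mollifications of $-z$ and $f$ by the same kernel. Taking in turn $\alpha=0$, then $r=0$, then $(r,\alpha)=(1,a/2)$, we get
$$|\phi|,|\nabla\phi|\le\varepsilon,\qquad\partial_t\phi\ge-\varepsilon,\qquad D^2\phi\ge-\varepsilon I,\tag{1}$$
$$\mathsf L\phi\ge\det(a/2)^{1/(n+1)}\tilde f-\varepsilon(1+|b|+\operatorname{tr}a).\tag{2}$$

Itô's formula and regularity of measures then give Krylov's estimate. For any Itô process $X$ with progressive coefficients $(b_t,a_t)$, any bounded stopping time $\tau$ and any Borel set $E$,
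$$\mathbb E\int_0^\tau(\det a_t)^{\frac1{n+1}}1_E(\bar X_t)\,dt\le C|E|^{\frac1{n+1}}\Big(1+\mathbb E\int_0^\tau(1+|b_t|+\operatorname{tr}a_t)\,dt\Big).\tag{3}$$
By localization, $1_{\mathcal N}\mu_Q$ is absolutely continuous for every Markov diffusion $Q$.

### 2.3 A Lusin lemma

The next lemma is a parabolic version of an argument of Calderón and Zygmund [CZ], based on Whitney's extension.

**Lemma 4.** *Let $h$ be locally integrable on an open subset of $\mathbb R^{1+n}$. Suppose that the distributions $\partial_th$ and $D^2h$ are Radon measures. Then every subset of positive measure contains a compact set $K$, with $|K|>0$, on which $h$ agrees with a $C^{1,2}$ function.*

*Proof.* By a *quadratic* we mean a linear combination of $1,t,x_i,x_ix_j$. Let $\partial^\alpha$ range over $1,\partial_i,\partial_{ij},\partial_t$, with respective orders $|\alpha|=0,1,2,2$.

At a.e. point $p$, differentiation of measures gives a quadratic $\pi$ with
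$$\big(|\partial_t(h-\pi)|+|D^2(h-\pi)|\big)(B_r(p))=o(|B_r|).$$
Compare $h-\pi$ with its time average on $B_r(p)$, and apply Poincaré's inequality twice in $x$. This gives affine functions $l_r(x)$ such that the mean of $|h-\pi-l_r|$ on $B_r(p)$ is $o(r^2)$.

The values of $l_r$ and $l_{r/2}$ at $p$ then differ by $o(r^2)$, and their slopes differ by $o(r)$. Summing over dyadic scales, we obtain a quadratic $\pi_p$ with
$$\frac1{|B_r|}\int_{B_r(p)}|h-\pi_p|=o(r^2).\tag{4}$$
At Lebesgue points, $\pi_p(p)=h(p)$.

By Egorov's theorem, the given set contains a compact set $K$ of such points, with $|K|>0$, on which (4) is uniform. By equivalence of norms on quadratics, uniformly for $p,p'\in K$ with $d(p,p')\le r$,
$$\sup_{B_r(p)}|\partial^\alpha(\pi_p-\pi_{p'})|=o(r^{2-|\alpha|}).\tag{5}$$

Take a Whitney partition of unity $(\chi_i)$ on $K^c$ for the distance $d$. Thus the supports have bounded overlap, $\chi_i$ is supported in a ball whose radius $r_i$ is comparable to its distance from $K$, and $|\partial^\alpha\chi_i|\le Cr_i^{-|\alpha|}$. Let $p_i\in K$ be a point nearest to that ball.

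Set $\varphi=h$ on $K$ and $\varphi=\sum_i\chi_i\pi_{p_i}$ off $K$. Define $\varphi_\alpha(q)=\partial^\alpha\pi_q(q)$ for $q\in K$, and $\varphi_\alpha=\partial^\alpha\varphi$ off $K$. We claim that
$$\varphi_\alpha(q)=\partial^\alpha\pi_p(q)+o\big(d(p,q)^{2-|\alpha|}\big)\qquad\text{as }q\to p\in K .$$
For $q\in K$ this is (5). For $q\notin K$, let $p'\in K$ be nearest to $q$. Apply Leibniz's rule and (5) to $\varphi-\pi_{p'}=\sum_i\chi_i(\pi_{p_i}-\pi_{p'})$, and then apply (5) to $\pi_{p'}-\pi_p$.

These relations show that the $\varphi_\alpha$ are continuous and are the derivatives of $\varphi$. Hence $\varphi\in C^{1,2}$. ∎

## 3. Proof of Theorem 2

Write $\mu=\mu_Q$. To prove the Lusin property we may assume $0\le u,U\le1$, because by (S1) the hypothesis passes to $u/(1+u)$. Put
$$\kappa=1+|b|+\operatorname{tr}a+\ell,\qquad A_t=\int_0^t\kappa\,ds .$$
Let $\mathcal K$ be the class of functions $\phi$ on $[0,T]\times\mathbb R^n$ such that $\phi+t+|x|^2/2$ is nondecreasing in $t$ and convex in $x$. This class is stable under adding constants and under bounded suprema. Its bounded members satisfy the hypothesis of Lemma 4 on $(0,T)\times\mathbb R^n$.

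Fix a Borel set $G\subset\mathcal N$ with $\mu(G)>0$. We will show that $u$ agrees with a $C^{1,2}$ function on a compact subset of $G$ of positive $\mu$-measure. After shrinking $G$, we may assume that:

- $G$ is a bounded subset of $(0,T)\times\mathbb R^n$;
- $\mu$ and Lebesgue measure are equivalent on $G$;
- $\det(a/2)^{1/(n+1)}\ge c>0$ on $G$.

### Step 1. Barriers for small sets

*Let $0<\varepsilon\le1$, and let $E\subset G$ be a Borel set with $C_n|E|^{1/(n+1)}\le c\varepsilon$. Then there is $\phi\in\mathcal K$, represented by a process $\Phi$, such that*
$$|\phi|,|\Phi|\le\varepsilon,\qquad d\Phi\succeq(1_E-\varepsilon\kappa)\,dt.\tag{6}$$

Apply §2.2 to mollifications of $1_E/c$. We obtain smooth functions $\phi_j$ satisfying (1) and
$$\mathsf L\phi_j\ge h_j1_G-\varepsilon\kappa ,$$
where $0\le h_j\le1$ and $h_j\to1_E$ Lebesgue-a.e.

The $\phi_j$ are equi-Lipschitz in $x$, and $\phi_j+t$ is nondecreasing in $t$. By Helly's theorem, a subsequence converges everywhere to some $\phi\in\mathcal K$ with $|\phi|\le\varepsilon$.

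By Itô's formula, the processes
$$e^{-A_t}\phi_j(\bar X_t)-\int_0^te^{-A_s}\big(h_j1_G-\varepsilon\kappa-\kappa\phi_j\big)\,ds$$
are local submartingales. They are bounded by $T+3$, so they are submartingales. For each $t$ they converge a.s. to the same expression with $\phi$ and $1_E$ in place of $\phi_j$ and $h_j1_G$. This limit is a bounded submartingale, and so is its right-continuous regularization.

The regularization replaces $\phi(\bar X_t)$ by $\Phi_t=\phi(t+,X_t)$ for $t<T$, and keeps $\Phi_T=\phi(\bar X_T)$. We have $\phi(t+,\cdot)=\phi(t,\cdot)$ for all but countably many $t$, so $\Phi$ represents $\phi$. Integration by parts with $e^{A}$ gives (6).

### Step 2. An occupation potential

Define
$$w(t,x)=\mathbb E\Big[\int_t^Te^{-(A_s-A_t)}1_G(\bar X_s)\,ds\ \Big|\ X_t=x\Big]\in[0,T],$$
and let $I_t=\int_0^te^{-A_s}1_G\,ds$. By the Markov property, $w$ is represented by
$$W_t=e^{A_t}\big(\mathbb E[I_T\mid\mathcal F_t]-I_t\big).$$
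Therefore
$$dW=(\kappa w-1_G)\,dt+d(\text{local martingale}),\qquad W_T=0.\tag{7}$$
Since $\mu(G)>0$, the number $m=\operatorname{ess\,sup}_\mu w$ is positive. Put $\varepsilon=\min(1,m/7)$.

### Step 3. Contact sets have positive measure

*For each $\theta\in(0,\varepsilon)$ there is a bounded $\Gamma_\theta\in\mathcal K$ such that the set*
$$C_\theta=G\cap\{\theta u-w=\Gamma_\theta\}$$
*has positive measure.*

Put $F=\theta u-w$. Consider the family of all $\phi\in\mathcal K$ with $|\phi|\le T+2$ and $\phi\le F$ $\mu$-a.e. It contains the constant $-T$. Its $\mu$-essential supremum is the pointwise supremum $\Gamma=\Gamma_\theta$ of a countable subfamily, and $\Gamma$ itself belongs to the family.

Suppose that $C_\theta$ is null. Then the Lebesgue measure of
$$E=G\cap\{F-\Gamma<\eta\}$$
tends to $0$ as $\eta\downarrow0$. Fix $\eta\in(0,\varepsilon)$ so small that Step 1 applies to $E$, and take the resulting $\phi$ and $\Phi$. Set
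$$h=\phi-F=w-\theta u+\phi,\qquad h^*=\operatorname{ess\,sup}_\mu h\in[m-2\varepsilon,\,T+1].$$
The function $\phi-h^*$ belongs to the family, so $\phi-h^*\le\Gamma$ $\mu$-a.e. Hence the following hold $\mu$-a.e. on $\{h>h^*-\eta\}$.

- We have $F-\Gamma\le h^*-h<\eta$, and therefore $1_E=1_G$.
- We have $w\ge h-\varepsilon\ge m-4\varepsilon\ge3\varepsilon$.

The bounded process $S=W-\theta U+\Phi$ represents $h$. By (6), (7) and the hypothesis on $U$,
$$dS\succeq\big[\kappa(w-\theta-\varepsilon)+1_E-1_G\big]\,dt .$$
The bracket is at least $\varepsilon$ on $\{h>h^*-\eta\}$, $\mu$-a.e. Take $\chi(y)=(y-h^*+\eta)_+^3$. Then (S1) gives
$$d\chi(S)\succeq\varepsilon\,\chi'(h)\,dt .$$
Also $S_T\le\varepsilon<h^*-\eta$, so $\chi(S_T)=0$. By (S2), $\int\chi'(h)\,d\mu\le0$. This contradicts $\mu(h>h^*-\eta)>0$.

### Step 4. Eliminating the potential

The uncountably many sets $C_\theta\subset G$ have positive measure, and $G$ has finite measure. So $|C_\theta\cap C_{\theta'}|>0$ for some $\theta\ne\theta'$. On this intersection,
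$$u=\frac{\Gamma_\theta-\Gamma_{\theta'}}{\theta-\theta'} .$$
Lemma 4 gives a compact subset of $G$, of positive $\mu$-measure, on which $u$ agrees with a $C^{1,2}$ function.

Since $G$ was arbitrary, a maximal disjoint family of such compact sets is countable and covers $\mathcal N$ up to a $\mu$-null set. Finitely many of the corresponding functions can be glued using cutoffs. This proves the Lusin property.

### Step 5. The gradient

Return to the original $u$ and $U$. Let $\varphi\in C_c^{1,2}$ and $D=U-\varphi(\bar X)$, and let $D^c$ be the continuous martingale part of $D$. The occupation times formula gives
$$\int_0^T1_{\{D_{t-}=0\}}\,d\langle D^c\rangle_t=0 .$$
By the Kunita–Watanabe inequality, $[D,X]=\langle D^c,M\rangle$ is absolutely continuous and does not charge $\{D_-=0\}$.

For a.e. $t$ with $u(\bar X_t)=\varphi(\bar X_t)$, we have $D_{t-}=0$. Hence $d[U,X]=a\nabla\varphi\,dt$ at such times. Countably many sets $\{u=\varphi\}$ cover $\mathcal N$ up to a $\mu$-null set, and $\nabla\varphi=\nabla u$ a.e. on each of them. ∎

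## 4. Proof of Theorem 1(a)–(d)

Let $Z$ be the càdlàg density process of $P$ with respect to $R$. By the Markov property, for $t\notin\mathcal D$,
$$Z_t=f_0(X_0)\,e_{0,t}\,g(\bar X_t)\qquad R\text{-a.s.},\tag{8}$$
with the convention $0\cdot\infty=0$.

Under $P$ we have almost surely $f_0(X_0)>0$, $\int_0^T|V|\,dt<\infty$ and $\inf_tZ_t>0$. Hence $0<g<\infty$ $\mu_P$-a.e. Define
$$Y_t=\frac{Z_t}{f_0(X_0)\,e_{0,t}}$$
when the denominator is positive, and $Y_t=0$ otherwise. By (8), $R$-a.s., $Y_t=g(\bar X_t)$ for a.e. $t$ at which the denominator is positive. In particular, $Y$ represents $g$ under $P$.

### Part (a)

Let $\tau_k=\inf\{t:\int_0^t|V|\,ds>k\}$ if $f_0(X_0)>0$, and $\tau_k=0$ otherwise. Then $\tau_k\uparrow\infty$ $P$-a.s. By monotone convergence, $\int_0^{\tau_k\wedge T}|V|\,ds\le k$.

Integration by parts under $R$ gives
$$dY_t=-(Vg)(\bar X_t)\,dt+\frac{dZ_t}{f_0(X_0)\,e_{0,t}}\qquad\text{on }(0,\tau_k].\tag{9}$$
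The last term, stopped at $\tau_k$, is a local $R$-martingale. Since $P\ll R$, it is reduced by a stopping time $\sigma_k$ with $P(\sigma_k\le T)\le2^{-k}$. The times $\max_{j\le k}(\sigma_j\wedge\tau_j)$ prove (a).

### $P$ is a Markov diffusion

If $\xi\ge0$ depends only on the path after time $t$, Bayes' formula gives
$$\mathbb E_P[\xi\mid X_s,\,s\le t]=\frac{\mathbb E_R[\xi\,e_{t,T}\,g_T(X_T)\mid X_t]}{g(\bar X_t)} .$$
So $P$ is Markov.

The Kunita–Watanabe decomposition gives a predictable process $H$ with $d[Z,M]=aH\,dt$ and $\int_0^T|H|_a^2\,dt<\infty$. Put $\gamma=H/Z_-$. Then $\int_0^T|\gamma|_a^2\,dt<\infty$ $P$-a.s. By Girsanov's theorem for absolutely continuous measures [JS, III.3.11], under $P$ the process $X$ has drift $b+a\gamma$ and diffusion matrix $a$. Moreover, under $P$,
$$d[\log Y,X]=a\gamma\,dt.\tag{10}$$

It remains to check that $v_t=a(\bar X_t)\gamma_t$ is a function of $\bar X_t$. Compute the covariation (10) as a limit of Riemann sums over partitions avoiding $\mathcal D$. By (8), its increments after time $t$ are measurable, up to $P$-null sets, with respect to $\sigma(X_s:s\ge t)$. For a.e. $t$, the same is true of its right derivative $v_t$.

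But $v_t$ is also measurable with respect to the past. The Markov property therefore makes it $\sigma(X_t)$-measurable up to null sets. Hence $v_t=v(\bar X_t)$ $dt\otimes P$-a.e. for a Borel field $v$, and we set $b^P=b+v$.

### Parts (b) and (c)

The process $1/Z$ is a $P$-supermartingale. Indeed, for $s\le t$ and $B\in\mathcal F_s$,
$$\mathbb E_P[1_B/Z_t]=R(B\cap\{Z_t>0\})\le R(B\cap\{Z_s>0\})=\mathbb E_P[1_B/Z_s].$$
Consequently, under $P$,
$$d(1/Y)=(V/g)\,dt+f_0(X_0)\,e_{0,t}\,d(1/Z)\preceq(|V|/g)\,dt .$$
The function $|V|/g$ is integrable along $P$-a.e. path, because $1/Y$ has bounded paths.

Theorem 2 therefore applies with $Q=P$ and $u=1/g$. Composition with smooth functions gives (b). By (10) and the chain rule, on $\{\bar X_t\in\mathcal N\}$,
$$a\gamma\,dt=-Y_-\,d[1/Y,X]=-g\,a\nabla(1/g)\,dt=a\nabla\psi\,dt .$$
So $\gamma=\nabla\psi(\bar X)$ there, which proves (c).

### Part (d)

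By [JS, III.4.29], (U) implies that $\mathcal F_0=\sigma(X_0)$ up to null sets, and that every local $R$-martingale is its initial value plus a stochastic integral against $M$. So we may take $\mathcal D=\emptyset$, and $dZ=H\cdot dM$.

The measures $R$ and $P$ are equivalent on $\mathcal F_t\cap\{Z_t>0\}$. Thus $\gamma=\nabla\psi(\bar X)$ also holds $dt\otimes R$-a.e. on $\{Z>0\}$. Up to time $\tau_k\wedge\inf\{t:Z_t\le1/k\}$, Itô's formula under $R$ gives
$$d\log Y=\nabla\psi\cdot dM-\big(V+\tfrac12|\nabla\psi|_a^2\big)\,dt .$$
These times increase to $\infty$ $P$-a.s., and we localize further as in (a). By definition, $\widetilde\nabla\psi$ is the integrand against $M$ in this formula. ∎

## 5. Proof of Theorem 1(e)

A semimartingale can have nonzero drift on its zero set, as sticky Brownian motion does. So Step 5 of §3 does not identify the drift. We must first show that the path cannot escape from the set on which $g$ agrees with a smooth function. The argument below is in the spirit of Øksendal's work on harmonic measure [Ø].

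**Lemma 5.** *Assume (E). Let $K'\subset K\subset O$ be compact sets such that*
$$\omega(r):=\sup_{p\in K'}\frac{|B_r(p)\setminus K|}{|B_r|}\longrightarrow0\qquad(r\downarrow0).$$
*Then $R$-a.s., for every $t$ with $\bar X_t\in K'$ and every $\delta>0$, the path $\bar X$ spends positive time in $K$ during $(t,t+\delta)$.*

*Proof.* **Removing the drift.** Choose an open set $O'$ with $K\subset O'\Subset O$. For a rational $t_0$ and an integer $N$, let $\rho$ be the first time $t\ge t_0$ at which $\bar X_t\notin O'$ or $\int_{t_0}^t1_{O'}|b|^2ds\ge N$. Almost surely, every visit to $K$ lies in one of the countably many intervals $(t_0,\rho)$. Fix one of them.

By Novikov's criterion, an equivalent change of measure removes the drift on $[t_0,\rho]$. Continue the process after $\rho$ with independent Brownian increments. We may thus assume that, on $[t_0,\infty)$, $X$ has no drift and has a bounded, uniformly elliptic, progressive diffusion matrix. Fix $\delta>0$.

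**One starting time.** Let $\sigma\ge t_0$ be a stopping time such that $p=\bar X_\sigma\in K'$ on $\{\sigma<\infty\}$. We work on that event. Put $r_i=2^{-i}$, and let $\sigma_i$ be the first exit time of $\bar X$ from $B_{r_i}(p)$ after $\sigma$. Let $E_i$ be the event that no time is spent in $K$ during $[\sigma_{i+1},\sigma_i]$.

Conditionally on $\mathcal F_{\sigma_{i+1}}$, we have two bounds.

- For $0<\vartheta<3/4$, Doob's inequality bounds the probability of $\{\sigma_i-\sigma_{i+1}<\vartheta r_i^2\}$ by $C\vartheta$.
- By (3) and parabolic scaling, the expected time spent outside $K$ during $[\sigma_{i+1},\sigma_i]$ is at most $Cr_i^2\omega(r_i)^{1/(n+1)}$.

Therefore
$$\Pr(E_i\mid\mathcal F_{\sigma_{i+1}})\le C\vartheta+C\vartheta^{-1}\omega(r_i)^{1/(n+1)} .$$
Choose $\vartheta$, and then $i_0$ with $r_{i_0}^2<\delta$, so that the right side is at most $1/16$ for all $i\ge i_0$.

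Let $j>i_0$ and $h=8^{-j}$. The Burkholder–Davis–Gundy inequality gives
$$\Pr(\sigma_j\le\sigma+h)\le Ch^6r_j^{-12}=Ch^2 .$$
If $\sigma_j>\sigma+h$ and no time is spent in $K$ during $(\sigma+h,\sigma+\delta)$, then $E_{j-1},\dots,E_{i_0}$ all occur. So, uniformly in $\sigma$,
$$\Pr\Big(\sigma<\infty,\ \int_{\sigma+h}^{\sigma+\delta}1_K\,dt=0\Big)\le Ch^2+16^{\,i_0-j}=o(h).\tag{11}$$

**All starting times.** For each integer $0\le l\le T/h$, apply (11) to the first visit to $K'$ at or after time $t_0+lh$. Suppose that $t\ge t_0$, that $\bar X_t\in K'$, and that no time is spent in $K$ during $(t,t+\delta)$. Then one of these stopping times satisfies $\sigma\le t\le\sigma+h$, so the event in (11) occurs for it.

The probability that such a $t$ exists is thus at most $(1+T/h)\,o(h)$, which tends to $0$. Finally, let $\delta$ run through a sequence tending to $0$. ∎

We now prove (e).

**Step 1. Choice of sets.** Put $J_t=\exp(-\int_t^T|V|\,ds)$ and $q(t,x)=\mathbb E_R[J_t\mid X_t=x]$. Since $J_t>0$ $P$-a.s., we have $q>0$ $\mu_P$-a.e. The process $J$ is bounded, nondecreasing and right-continuous. Its optional projection $\hat J$ under $R$ is therefore càdlàg, and it represents $q$.

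Take $\varphi\in C_c^{1,2}$, $c>0$, and compact sets
$$K'\subset K\subset O\cap\{g=\varphi\}\cap\{q\ge c\}$$
satisfying the hypothesis of Lemma 5. By (b), the density theorem and Egorov's theorem, countably many such sets $K'$ cover $O$ up to a $\mu_P$-null set. It suffices to prove that $\mathsf L\varphi+Vg=0$ $\mu_P$-a.e. on $K'$.

We work under $R$. Fix $k$ and set
$$D_t=Y_{t\wedge\tau_k}-\varphi(\bar X_{t\wedge\tau_k}),\qquad\Lambda=\{t:\ 0<t\le\tau_k,\ \bar X_t\in K'\}.$$
The set $\Lambda$ is predictable. By (9), $D$ is a special semimartingale with drift $-1_{\{t\le\tau_k\}}(Vg+\mathsf L\varphi)\,dt$.

**Step 2. Almost surely, every $t\in\Lambda$ is a zero of $D$ and a limit of zeros strictly to its right.**

Let $\zeta=\inf\{t:\int_0^t|V|\,ds=\infty\}$. On the $\mathcal F_\zeta$-measurable event $\{\zeta<T,\ \int_0^\zeta|V|\,ds<\infty\}$ we have $J_\zeta=0$, and hence $\hat J_\zeta=0$ a.s.

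Let $t\in\Lambda$. Then $t<T$, $t\le\zeta$ and $\int_0^t|V|\,ds\le k$. Lemma 5 and right-continuity give $\hat J_t\ge c$. It follows that $t<\zeta$.

On $[0,\zeta)$, the process $Y$ is right-continuous and equals $g(\bar X)$ at a.e. time. By Lemma 5 again, $Y_s=\varphi(\bar X_s)$ along a sequence of times decreasing strictly to $t$. Hence $D_t=0$. If $t<\tau_k$, this sequence supplies the required zeros. If $t=\tau_k$, then $D$ vanishes identically after $t$.

**Step 3. Balayage.** Let $\lambda_t=\sup\{s<t:D_s=0\}$, with $\sup\emptyset=0$. We use the Azéma–Yor balayage formula [AY]. For bounded predictable $h$, the process $h_{\lambda_\cdot}$ is predictable and
$$h_{\lambda_t}D_t=h_0D_0+\int_0^th_{\lambda_s}\,dD_s\qquad\text{a.s. for each }t.\tag{12}$$
To verify it for càdlàg $D$, first take $h=1_B1_{[0,\sigma]}$, with $B\in\mathcal F_0$ and $\sigma$ a stopping time. Put $\sigma'=\inf\{s>\sigma:D_s=0\}$. Then $h_{\lambda_t}=1_B1_{\{t\le\sigma'\}}$, and both sides of (12) equal $1_BD_{t\wedge\sigma'}$. The monotone class theorem gives the general case.

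Now take $h=1_\Lambda$. If $\lambda_t\in\Lambda$, Step 2 forces $\lambda_t=t$, and then $D_t=0$. So the left side of (12) vanishes. Also $h_0=0$. Hence the stochastic integral in (12) is zero, and so is its drift.

The set $\Lambda$ consists of zeros of $D$, and only countably many zeros are isolated from the left. Thus $\lambda_s=s$ for a.e. $s\in\Lambda$. We conclude that $Vg+\mathsf L\varphi=0$ $dt\otimes R$-a.e. on $\Lambda$.

Since $\tau_k\uparrow\infty$ $P$-a.s., this identity holds $\mu_P$-a.e. on $K'$. That proves the equation for $g$. The equation for $\psi$ follows from the chain rule. ∎

## 6. Proof of Proposition 3

Take $n=2$ and $T=1$. We build a diffusion that leaves a Cantor set at a Poisson rate along a thin tree. This rate does not appear in its coefficients.

**The tree.** Construct a Cantor set $C\subset[0,1]$ of positive measure in which each closed interval has two children, one in the interior of each of its halves. Let $K=C^3\subset[0,1]\times\mathbb R^2$.

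A *box* is a product $\Pi=I_0\times I_1\times I_2$ of intervals of the same generation. It has eight children. Let $c_\Pi$ be the centre of $I_1\times I_2$, and let $p_\Pi=(\max I_0,c_\Pi)$.

For each child $\Pi'$ of $\Pi$, join $p_{\Pi'}$ by a segment to $(\max I_0'+s_\Pi,c_\Pi)$. Here $s_\Pi>0$ is so small that this time stays in the same open half of $I_0$. Then continue along the axis $\{x=c_\Pi\}$ to $p_\Pi$. These paths form a finite tree whose open edges lie in the interior of $\Pi$ and miss all its children.

The union over all boxes is a tree with root $(1,c_*)$, where $c_*=(\frac12,\frac12)$. Each point of $K$ is joined to the root by a unique branch. This branch is a continuous graph over time and has finite length.

Write each edge as the graph of an affine map $\gamma_e$ on $[t_e,t_e']$. Thicken it to
$$S_e=\{(t,x):\ t_e<t<t_e',\ |x-\gamma_e(t)|<\rho_e(t)\},\qquad\rho_e(t)=\delta_e(t-t_e)(t_e'-t).$$
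For small enough $\delta_e\in(0,1]$, the sets $S_e$ are pairwise disjoint and miss $K$. Put $S=\bigcup_eS_e$.

Consider planar Brownian motion with Gaussian initial law. Its graph a.s. misses each closed edge. By decreasing the $\delta_e$, we can therefore make its probability of meeting $S$ smaller than its probability of spending positive time in $K$.

Let $R^0$ be its law conditioned on avoiding $S$. This is a Feynman–Kac transform with potential $-\infty$ on $S$ and $0$ elsewhere. By Theorem 1(c), $R^0$ is a Markov diffusion with coefficients $(\beta,I)$ satisfying (E) on $(0,1)\times\mathbb R^2$. By construction, $\mu_{R^0}(K)>0$.

**The diffusion.** Run $R^0$ until the time $\zeta$ at which $\int_0^t1_K\,ds$ reaches an independent exponential variable of mean one. Put $\zeta=\infty$ if this never happens. If $\zeta<\infty$, then $\bar X_\zeta\in K$, and we follow the branch starting at that point. On each of its edges, set
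$$X_t=\gamma_e(t)+\rho_e(t)\,\Theta(B_t^e),\qquad\Theta(y)=\frac y{\sqrt{1+|y|^2}},$$
where the $B^e$ are independent planar Brownian motions. Let $R$ be the law of the resulting continuous process.

In $S_e$, the point $\bar X_t$ determines $B_t^e$. So Itô's formula gives coefficients that are functions of $\bar X_t$, with $0<a\le I$ and $|b|\le|\dot\gamma_e|+\text{const}$. Off $S$, put $(b,a)=(\beta,I)$. The drift is integrable along paths because the branches have finite length.

For fixed $t$, almost surely, $\zeta<t$ exactly when $\bar X_t$ lies in $S$ or is a vertex. In that case $\bar X_t$ determines the rest of the branch and the conditional law of the future. Otherwise the same conclusion about the future follows from the Markov property of $R^0$ and lack of memory. Thus $R$ is a Markov diffusion with $a$ bounded and invertible.

**Failure of the equation.** Take $V=0$ and $g_T=1_{\{x\ne c_*\}}$, and let $f_0$ be the normalizing constant. Then $dP/dR$ is bounded, and
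$$P=R(\,\cdot\mid\zeta=\infty)\ \propto\ e^{-\int_0^11_K\,dt}\,R^0 .$$
Moreover, $\mu_P$-a.e.,
$$g(t,x)=\mathbb E_{R^0}\big[e^{-\int_t^11_K\,ds}\mid X_t=x\big].$$
So $(P,g)$ is also the Feynman–Kac pair of $R^0$ with potential $-1_K$.

The coefficients of $R$ and $R^0$ agree $\mu_P$-a.e. Theorem 1(e), applied to $R^0$, gives $\mathsf Lg=1_Kg$ $\mu_P$-a.e. Since $\mu_P(K)>0$ and $g>0$ $\mu_P$-a.e., the proposition follows. ∎
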